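\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Fluctuations of homogeneous MERA states: limit laws and sharp tails from a single channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The average quantum channel of a homogeneous Multi-scale Entanglement Renormalization Ansatz (MERA) is known to give the mean values of symmetric observables and the two-point functions of block averages. Here we obtain the joint limit law of these observables, assuming only that the channel is mixing. Observables of scaling dimension $\Delta\geq 1/2$ obey a noncommutative central limit theorem, even when site-to-site correlations do not decay. Those with $\Delta<1/2$ become commuting random variables, which are independent of the Gaussian sector and are non-Gaussian unless constant. On $N$ sites, the probability of a deviation $\varepsilon$ decays exponentially in $N\varepsilon^{\max(2,1/\Delta)}$, up to explicit logarithms. Under a nondegeneracy condition we prove a matching lower bound.
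\end{abstract}

\maketitle

\section{Introduction}

Tensor networks open some strongly correlated quantum states to exact analysis. For critical systems the natural network is Vidal's Multi-scale Entanglement Renormalization Ansatz (MERA)~\cite{Vidal}, whose layers correspond to length scales. A MERA is called homogeneous when all its layers are built from the same two tensors. It then acts on local observables by iterating quantum channels, whose eigenvalues define the scaling dimensions~\cite{GMF,PEV}.

Giovannetti, Montangero, Rizzi and Fazio~\cite{GMRF} made this picture precise with two theorems. The first expresses the mean of a symmetric observable $A^{(s)}=\frac1N\sum_kA_k$ through a single map, the average QuMERA channel $\Phi$. The second does the same for the product of two averages over neighboring blocks, called causal shadows. For mixing $\Phi$ they yield a thermodynamic limit and a power law. Similar formulas were later found for binary trees~\cite{Silvi}.

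These results concern first and second moments, and the general theory of quantum fluctuations does not supply the rest of the distribution. Central limit theorems for spin systems~\cite{GV,Matsui}, including the recent Berry--Esseen bound of Ref.~\cite{Cramer}, assume that correlations decay with distance. Concentration inequalities are available for states with exponentially decaying correlations~\cite{Anshu,DPP} and for shallow circuits~\cite{AM}. In a MERA, however, one input can influence the whole output, and correlations between suitably placed sites need not decay even if $\Phi$ is mixing (see Sec.~\ref{sec:ex}).

The closest earlier results are for trees. Kesten and Stigum~\cite{KS} proved that the fluctuations of a classical multitype branching process change character at a spectral threshold, which in the present language is $\Delta=1/2$. Fert\'e and Cao~\cite{FC} found a transition from Gaussian to non-Gaussian magnetization in specific qubit trees. With Farci~\cite{FFC} they related it to the value $1/2$ of the lowest scaling dimension, and showed that coarse measurements of the magnetization behave classically. The location of the threshold is therefore not new. These analyses rely on recursions over separate subtrees, and such recursions are lost once disentanglers join the branches.

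In this paper we treat every homogeneous MERA with mixing $\Phi$, and arbitrary families of local observables, commuting or not. Theorem 1 bounds all even moments of $A^{(s)}$ at finite $N$ in terms of $\Phi$ alone. Theorem 2 shows that for nondegenerate observables the bound is sharp, uniformly in the order of the moment. This gives two-sided tail estimates, from the scale of the standard deviation up to small deviations of order one. Theorems 3 and 4 give the joint limit of any number of shadow averages. The two theorems of Ref.~\cite{GMRF} deal with one and two such averages.

The method starts from a martingale expansion, as in the classical theory~\cite{KS,Azuma}. The terms of the expansion do not commute. The main new ingredient is an inequality that controls them on states whose excitations are covered by few causal cones (Lemma 1).

Section~\ref{sec:net} describes the network and proves this inequality. Section~\ref{sec:fin} deals with finite systems and Sec.~\ref{sec:th} with the thermodynamic limit. An example and other geometries are discussed in Sec.~\ref{sec:ex}, and Sec.~\ref{sec:conc} concludes. The Appendix proves a law of large numbers used along the way.

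\section{The MERA network}\label{sec:net}

Logarithms are in base 2 and $\|\cdot\|$ is the operator norm. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the layer tensors, the observables and the arcs introduced below, but not on the system size, the order of a moment or the top tensor. We write $f\asymp g$ for $cg\leq f\leq Cg$.

\subsection{Basics}

We use the binary network of Ref.~\cite{GMRF}. Its level $n\geq2$ is a ring of $N=2^n$ qudits with Hilbert space $\cH_n$. A unit vector $\Psi_2\in\cH_2$, the \emph{hat}, is given. The state $\Psi_{n+1}$ is obtained from $\Psi_n$ in two steps. An isometry $\lambda$ maps each site $j$ to the sites $2j-1,2j$, and then a unitary $\chi$ acts on each pair $2j,2j+1$.

The \emph{triple} $k$ consists of the sites $k-1,k,k+1$. For a three-qudit operator $A$, let $A_{n,k}$ be its copy on the triple $k$ of level $n$, and let $A^{(s)}=\frac1N\sum_kA_{n,k}$. Pulled back through one layer, $A_{n+1,2j-1}$ and $A_{n+1,2j}$ both become operators on the triple $j$. Their average defines a unital completely positive map $A\mapsto\Phi_H(A)$, whose adjoint is the average QuMERA channel $\Phi$. Theorem 1 of Ref.~\cite{GMRF} reads
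\begin{equation}
\langle\Psi_n|A^{(s)}|\Psi_n\rangle=\Tr[\Phi^{n-2}(\rho_C)A],
\end{equation}
where $\rho_C$ is the average three-site state of the hat.

The channel is \emph{mixing} if there is a state $\rho_f$ such that $\Phi_H^m(A)\to\Tr[\rho_fA]\,\openone$ for all $A$. We then call $A$ \emph{centered} if $\Tr[\rho_fA]=0$. Let $A\neq0$ be centered. If $\Phi_H^m(A)=0$ for some $m$, we set $\Delta=\infty$. Otherwise the Jordan form of $\Phi_H$ gives
\begin{equation}\label{jordan}
\Phi_H^m(A)=m^{\nu}2^{-m\Delta}\Big[\sum_\theta e^{im\theta}A_\theta+o(1)\Big]
\end{equation}
with $\Delta>0$ and an integer $\nu\geq0$. The sum runs over finitely many distinct phases, and $A_\theta\neq0$ is an eigenoperator of $\Phi_H$ with eigenvalue $2^{-\Delta}e^{i\theta}$. The $A_\theta$ are linearly independent, so $\|\Phi_H^m(A)\|\asymp m^\nu2^{-m\Delta}$ for $m\geq1$.

We call $\Delta$ the scaling dimension of $A$. We distinguish three classes of operators, and define for $x\geq2$
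\begin{equation}
h_A(x):=\begin{cases}
x^{-1/2} & \Delta>1/2\quad\text{(\emph{fast})},\\
x^{-1/2}(\log x)^{\nu+1/2} & \Delta=1/2\quad\text{(\emph{marginal})},\\
x^{-\Delta}(\log x)^{\nu} & \Delta<1/2\quad\text{(\emph{slow})}.
\end{cases}
\end{equation}
For any $A$, whether or not $\Phi$ is mixing, we also put
\begin{equation}
v_A(\mu)^2:=\sum_{m=0}^{\mu-1}2^m\|\Phi_H^m(A)\|^2 .
\end{equation}
In the mixing, centered case, summing the series gives for $\mu\geq1$
\begin{equation}\label{vh}
2^{-\mu/2}v_A(\mu)\asymp h_A(2^\mu),\qquad \|\Phi_H^\mu(A)\|\leq C\,h_A(2^\mu).
\end{equation}

\subsection{Ancillas and causal shadows}

As in the circuit picture of Ref.~\cite{Vidal}, we write $\lambda$ as a two-qudit unitary acting on a site and on an ancilla prepared in $|0\rangle$. The layer $\ell$, which leads from level $\ell$ to level $\ell+1$, is then a unitary. We use it to identify $\cH_{\ell+1}$ with $\cH_\ell$ tensored with $2^\ell$ ancillas $(\ell,j)$. Layers with larger $\ell$ are called \emph{finer}. An ancilla in a computational basis state other than $|0\rangle$ is \emph{excited}.

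All system sizes can now be placed in one Hilbert space $\cH_\infty$. An orthonormal basis is labelled by a basis vector of $\cH_2$ and a configuration of the ancillas of all layers, with finitely many excited. Operators on $\cH_n$ act on $\cH_\infty$, trivially on the layers $\ell\geq n$. Their expectations in $\Psi_n$ equal those in
\begin{equation}
\Omega:=\Psi_2\otimes|00\cdots\rangle,
\end{equation}
and will be written $\langle\cdots\rangle$.

A \emph{node} is a pair $v=(\ell,j)$, and its parent is $(\ell-1,\lceil j/2\rceil)$. Distances within a level are measured on the ring. Neighboring nodes have equal or neighboring parents. We need the following notions.
\begin{itemize}
\item The \emph{ancillas of} $v$ are $(\ell,j-1),(\ell,j),(\ell,j+1)$. The projector on their state $|000\rangle$ is $P_v$, and $Q_v:=\openone-P_v$.
\item A \emph{node operator} at $v$ acts on these three ancillas and on the triple $j$ of level $\ell$.
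\item The \emph{cone} of $v$ consists of the ancillas of $v$ and of all its ancestors.
\item The \emph{region} of $(r,j)$ consists of the ancillas $(\ell,i)$, $\ell\geq r$, whose label is $(r,j)$ or a descendant of it. The projector $E_{r,j}$ selects the configurations with an excited ancilla in this region.
\end{itemize}
An operator on the triple $k$ of level $\ell+1$ is a node operator at $(\ell,\lceil k/2\rceil)$. Iterating this fact has two consequences. First, a node operator at $v$ acts only on the hat and the cone of $v$. Second, if $v$ descends from $(r,j)$, it acts only on the triple $j$ of level $r$ and on the regions $j-1,j,j+1$ of that level.

For $v=(\ell,j)$ define the node operator
\begin{equation}
D_v(A):=A_{\ell+1,2j-1}+A_{\ell+1,2j}-2[\Phi_H(A)]_{\ell,j}.
\end{equation}
The definition of $\Phi_H$ gives
\begin{equation}\label{PDP}
P_vD_v(A)P_v=0,\qquad\|D_v(A)\|\leq4\|A\|.
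\end{equation}

Let $I\subseteq(0,1]$ be a dyadic arc, of length $|I|=2^{-r_0}$, and put $r_I:=\max(r_0,2)$. For $n\geq r_I$ let $I_n:=\{k:k/2^n\in I\}$ and
\begin{equation}
S_n(A,I):=\sum_{k\in I_n}A_{n,k},\qquad X_n(A,I):=\sum_{j\in I_n}D_{(n,j)}(A).
\end{equation}
Up to normalization the $S_n(A,I)$ are the shadow operators of Ref.~\cite{GMRF}. We omit $I$ when it is the whole ring, so that $S_n(A)=NA^{(s)}$. With $\Lambda:=2\Phi_H$ we have $S_{\ell+1}(A,I)=S_\ell(\Lambda A,I)+X_\ell(A,I)$. Hence, for $r_I\leq r\leq n$,
\begin{equation}\label{expansion}
S_n(A,I)=S_r(\Lambda^{n-r}A,I)+\sum_{\ell=r}^{n-1}X_\ell(\Lambda^{n-1-\ell}A,I).
\end{equation}
We call the first summand the \emph{top term}.

\subsection{States covered by few causal cones}

Let $\cG_p$ be the closed span of the basis vectors whose excited ancillas can be covered by at most $p$ cones. Then $\Omega\in\cG_0$, and $\cG:=\bigcup_p\cG_p$ is dense in $\cH_\infty$. Define
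\begin{equation}
\|X\|_{[p]}:=\sup\{|\langle u'|X|u\rangle| : u,u'\in\cG_p,\ \|u\|=\|u'\|=1\}.
\end{equation}
A sum of node operators maps $\cG_p$ into $\cG_{p+1}$. For $k$ such sums and $u\in\cG_p$ it follows that
\begin{equation}\label{product}
\|X_1\cdots X_ku\|\leq\|u\|\prod_{a=1}^k\|X_a\|_{[p+k]}.
\end{equation}

\medskip
{\bf Lemma 1:} {\em Let $\{Y_v\}$ be a finite family of operators. Suppose that for each $v=(\ell,j)$ the operator $Y_v$ acts trivially on the layers finer than $\ell$, and that $P_vY_vP_v=0$ and $\|Y_v\|\leq y_\ell$. Then for all $p\geq1$}
\begin{equation}
\Big\|\sum_vY_v\Big\|_{[p]}\leq11\Big(p\sum_\ell2^\ell y_\ell^2\Big)^{1/2}.
\end{equation}

{\em Proof:} A cone may contain excitations in every layer, but it has only one finest excited layer. We separate that layer from the others.

For $v=(\ell,j)$, let $R_v$ project on the configurations having an excited ancilla that is finer than $\ell$ and whose level-$\ell$ ancestor is within distance 3 of $j$. Put $L_v:=Q_v(\openone-R_v)$. These projectors are diagonal, and we claim that on $\cG_p$
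\begin{equation}\label{count}
\sum_jR_{(\ell,j)}\leq9p\quad\text{for each }\ell,\qquad\qquad\sum_vL_v\leq5p .
\end{equation}
The second sum runs over all layers.

To prove this, fix a configuration and $p$ cones covering it. For a cone $\gamma$, let $\gamma_\ell$ be its central position in layer $\ell$. Any ancilla of $\gamma$ finer than $\ell$ has its level-$\ell$ ancestor within distance 1 of $\gamma_\ell$. So $R_{(\ell,j)}=1$ forces $j$ to be within distance 4 of some $\gamma_\ell$, which is the first bound.

If $L_{(\ell,j)}=1$, an excited ancilla of $(\ell,j)$ belongs to some $\gamma$, and $j$ is within distance 2 of $\gamma_\ell$. Since $R_{(\ell,j)}=0$, no finer ancilla of $\gamma$ is excited. Thus $\gamma$ determines $\ell$ and leaves at most five choices for $j$. This is the second bound.

Now $R_v$ commutes with $Y_v$ and $P_v$, and $Y_vP_v=Q_vY_vP_v$. Therefore
\begin{equation}
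Y_v=R_vY_vR_v+Y_vL_v+L_vY_vP_v .
\end{equation}
Put $y^2:=\sum_\ell2^\ell y_\ell^2$ and take unit vectors $u,u'\in\cG_p$. By Cauchy--Schwarz and Eq.~(\ref{count}), the last two terms contribute at most
\begin{equation}
\sum_vy_\ell\,(\|L_vu\|+\|L_vu'\|)\leq2\sqrt{5p}\;y
\end{equation}
to $|\langle u'|\sum_vY_v|u\rangle|$. The first term contributes at most
\begin{equation}
\sum_\ell y_\ell\min(2^\ell,9p)\leq y\Big(\sum_\ell\min(2^\ell,81p^22^{-\ell})\Big)^{1/2}\leq6\sqrt p\;y .
\end{equation}
Finally $6+2\sqrt5<11$. $\blacksquare$

\medskip
{\em Remark:--} The lemma does not use homogeneity, and its constant does not depend on the qudit dimension or on the number of layers. The layers add in quadrature, which is needed to get the correct logarithm in the marginal case.

\section{Fluctuations of symmetric observables}\label{sec:fin}

\subsection{A bound on all moments}

{\bf Theorem 1:} {\em For every homogeneous MERA on $N=2^n$ sites, every Hermitian $A$, and all integers $p\geq1$ and $0\leq\mu\leq n-2$,
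\begin{equation}
\big\langle(A^{(s)})^{2p}\big\rangle^{1/2p}\leq\|A^{(s)}\|_{[p]}\leq\|\Phi_H^\mu(A)\|+32\,v_A(\mu)\sqrt{\frac pN}.
\end{equation}
The second inequality also holds for non-Hermitian $A$, and for $S_n(A,I)/N$ in place of $A^{(s)}$ if $n-\mu\geq r_I$.}

\medskip
{\em Proof:} The first inequality is Eq.~(\ref{product}) with $u=\Omega$. For the second, divide Eq.~(\ref{expansion}) by $N$ and take $r=n-\mu$. The top term has norm at most $\|\Phi_H^\mu(A)\|$. By Eq.~(\ref{PDP}), the rest satisfies the hypotheses of Lemma 1 with $y_\ell=4\cdot2^m\|\Phi_H^m(A)\|/N$, where $m=n-1-\ell$. Then $\sum_\ell2^\ell y_\ell^2=8v_A(\mu)^2/N$, and $11\sqrt8<32$. $\blacksquare$

\subsection{The noise added by one layer}

From now on $\Phi$ is mixing. The following law of large numbers is proved in the Appendix.

\medskip
{\bf Lemma 2:} {\em Let $O$ be an operator on a fixed number of consecutive sites and their ancillas, and let $O_{\ell,j}$ be its copy at position $j$ of level $\ell$. There is a number $\omega(O)$, linear in $O$ and independent of the hat, such that for every dyadic arc $I$ and every $p$}
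\begin{equation}
\lim_{\ell\to\infty}\Big\|2^{-\ell}\sum_{j\in I_\ell}O_{\ell,j}-|I|\,\omega(O)\Big\|_{[p]}=0 .
\end{equation}

Put $X^-_\ell(A,I):=\sum_{j\in I_\ell}D_{(\ell,j)}(A)Q_{(\ell,j)}$. Node operators of the same layer commute if their distance exceeds 2. So for two dyadic arcs $I,J$, the commutator $[X_\ell^-(A,I),X_\ell(B,J)]$ is, up to a bounded number of boundary terms, the sum over $j\in I_\ell\cap J_\ell$ of
\begin{equation}
O_{\ell,j}=\sum_{|t|\leq2}\big[D_{(\ell,j)}(A)Q_{(\ell,j)},\,D_{(\ell,j+t)}(B)\big].
\end{equation}
Define the bilinear form $\Gamma(A,B):=\omega(O)$. Since $A$ and $B$ range over a finite-dimensional space, Lemma 2 gives
\begin{equation}\label{ccr}
\big\|2^{-\ell}[X^-_\ell(A,I),X_\ell(B,J)]-|I\cap J|\,\Gamma(A,B)\big\|_{[p]}\leq\epsilon_\ell\|A\|\|B\|,
\end{equation}
where $\epsilon_\ell\to0$ for fixed $p,I,J$. Moreover $Q_v\Omega=0$ and $\langle\Omega|D_v(A)P_v=0$. Taking the expectation in Eq.~(\ref{ccr}) therefore yields
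\begin{equation}\label{gamma}
\big|2^{-\ell}\langle X_\ell(A)X_\ell(B)\rangle-\Gamma(A,B)\big|\leq\epsilon_\ell\|A\|\|B\| .
\end{equation}
Thus $\Gamma$ is the covariance per node of the noise added by one layer. In particular $B\mapsto\Gamma(B^\dagger,B)^{1/2}$ is a seminorm.

We call a centered Hermitian $A$ \emph{nondegenerate} in the following cases:
\begin{itemize}
\item $A$ is fast and $\Gamma(\Phi_H^mA,\Phi_H^mA)>0$ for some $m\geq0$;
\item $A$ is marginal or slow and $\Gamma(A_\theta^\dagger,A_\theta)>0$ for some $\theta$ in Eq.~(\ref{jordan}).
\end{itemize}
Lower bounds need a condition of this kind, since $A^{(s)}$ vanishes identically when $A$ is a lattice derivative. Nondegeneracy implies that, for some $g>0$ and all large $\mu$,
\begin{equation}\label{nondeg}
\sum_{m=0}^{\mu-1}2^m\,\Gamma(\Phi_H^mA,\Phi_H^mA)\geq g\,v_A(\mu)^2 .
\end{equation}
For fast $A$ this holds because $v_A$ is bounded. Otherwise let $k$ be the number of phases in Eq.~(\ref{jordan}), and put $B_m=\sum_\theta e^{im\theta}A_\theta$. Inverting a Vandermonde matrix writes each $e^{im\theta}A_\theta$ as a fixed linear combination of $B_m,\dots,B_{m+k-1}$. Hence among any $k$ consecutive large values of $m$ there is one with $\Gamma(\Phi_H^mA,\Phi_H^mA)\geq c\|\Phi_H^mA\|^2$. Consecutive terms of $v_A^2$ are comparable, so Eq.~(\ref{nondeg}) follows.

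\subsection{Sharp moments and tails}

The next theorem says that the fluctuations probed by the moment of order $2p$ on $N$ sites have the size of typical fluctuations on $N/p$ sites.

\medskip
{\bf Theorem 2:} {\em Let $\Phi$ be mixing and let $A\neq0$ be Hermitian and centered. There is $x_0$ such that, whenever $N/p\geq x_0$,
\begin{equation}
\big\langle(A^{(s)})^{2p}\big\rangle^{1/2p}\leq C\,h_A(N/p).
\end{equation}
If $A$ is nondegenerate, then in the same range}
\begin{equation}\label{lower}
\big\langle(A^{(s)})^{2p}\big\rangle^{1/2p}\geq c\,h_A(N/p).
\end{equation}

{\em Proof:} For the upper bound, apply Theorem 1 with $N/8p<2^\mu\leq N/4p$ and use Eq.~(\ref{vh}).

For the lower bound we isolate the part of $S^p\Omega$, $S:=S_n(A)$, in which $p$ distant regions are excited. Let $K\geq8$ be a large constant. Choose $r$ with $Kp\leq2^r<2Kp$, and put $\mu=n-r$ and $V=2^\mu v_A(\mu)^2$. After fixing $K$ we take $x_0$ large enough for Eq.~(\ref{nondeg}) to apply.

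Write $\Omega=\Psi_r\otimes|\mathbf0\rangle$, where $|\mathbf 0\rangle$ is the unexcited state of the layers $\ell\geq r$, and write $E_j=E_{r,j}$. Let $T_j$ be the sum of $A_{n,k}$ over the descendants $(n,k)$ of $(r,j)$. Then $S=\sum_jT_j$, and $T_j$ acts only on the sites and regions $j-1,j,j+1$ of level $r$. Define
\begin{equation}
\tilde T_j:=T_{j-1}+T_j+T_{j+1},\qquad M_j:=\langle\mathbf0|\tilde T_jE_j\tilde T_j|\mathbf0\rangle .
\end{equation}
Each $M_j$ is a positive operator on the sites $j-2,\dots,j+2$ of level $r$.

{\em (i) The $M_j$ are bounded.} Expand $\tilde T_j$ by Eq.~(\ref{expansion}) and apply it to a unit vector $\psi\otimes|\mathbf0\rangle$. The top term is annihilated by $E_j$. For $v=(\ell,i)$, the vector $D_v(\cdot)\,\psi\otimes|\mathbf0\rangle$ has an excitation among the ancillas of $v$, none elsewhere in layer $\ell$, and none in finer layers. Two such vectors are orthogonal unless their nodes lie in the same layer within distance 2. The layer $\ell=n-1-m$ contributes $3\cdot2^{\mu-1-m}$ nodes, so
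\begin{equation}
\|M_j\|\leq5\sum_{m<\mu}3\cdot2^{\mu-1-m}\cdot16\cdot4^m\|\Phi_H^mA\|^2=120\,V .
\end{equation}

{\em (ii) Their mean is of order $V$.} We have $\langle M_j\rangle=\|E_jS\Omega\|^2$ and $\sum_jE_j\geq\openone-|\mathbf0\rangle\langle\mathbf0|$. The orthogonality of different layers and Eqs.~(\ref{gamma}), (\ref{nondeg}) give
\begin{equation}
\sum_j\langle M_j\rangle\geq\sum_{\ell=r}^{n-1}\|X_\ell(\Lambda^{n-1-\ell}A)\Omega\|^2\geq\frac N2\Big(g-\sup_{\ell\geq r}\epsilon_\ell\Big)v_A(\mu)^2\geq2^r\,\frac{gV}4
\end{equation}
when $K$ is large. So there is a residue class $J_0$ modulo 8 over which $\langle M_j\rangle$ averages to at least $gV/4$.

The $M_j$ with $j\in J_0$ have disjoint supports, and we may treat them as classical random variables. Let $f$ be the random fraction of them that are at least $gV/8$. By (i), $gV/4\leq gV/8+120V\langle f\rangle$. Thus $\langle f\rangle\geq2\delta$ with $\delta=g/1920$, and $f\geq\delta$ with probability at least $\delta$. Take $K\geq8/\delta$, so that $\delta|J_0|\geq p$. Then
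\begin{equation}\label{esym}
\sum_{J\subseteq J_0,\,|J|=p}\Big\langle\prod_{j\in J}M_j\Big\rangle\geq\delta\,(gV/8)^p .
\end{equation}

{\em (iii) Distant excitations factorize.} For $J\subseteq J_0$ with $|J|=p$, let $\Pi_J=\prod_{j\in J}E_j\prod_{j\in J_0\setminus J}(\openone-E_j)$. Expand $S^p$ into products of $p$ factors $T_i$. Each factor touches at most one region of $J_0$. A product can therefore contribute to $\Pi_JS^p\Omega$ only if each $j\in J$ is touched by exactly one factor. Such factors have disjoint supports and commute, whence
\begin{equation}
\Pi_JS^p\Omega=p!\prod_{j\in J}(E_j\tilde T_j)\,\Omega,\qquad\|\Pi_JS^p\Omega\|^2=p!^2\Big\langle\prod_{j\in J}M_j\Big\rangle .
\end{equation}
The $\Pi_J$ are mutually orthogonal, so Eq.~(\ref{esym}) gives $\langle S^{2p}\rangle\geq\delta\,p!^2(gV/8)^p$. Using $p!\geq(p/e)^p$ we conclude that
\begin{equation}
\big\langle(A^{(s)})^{2p}\big\rangle^{1/2p}\geq c\,\frac{p\sqrt V}N\geq\frac c{2K}\,2^{-\mu/2}v_A(\mu).
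\end{equation}
Since $2^\mu\asymp N/p$, Eq.~(\ref{vh}) gives Eq.~(\ref{lower}). $\blacksquare$

\medskip
We now pass to the distribution of the outcome when $A^{(s)}$ is measured in $\Psi_n$. Define
\begin{equation}
\cR_A(\varepsilon):=\begin{cases}
\varepsilon^2 & \Delta>1/2,\\
\varepsilon^2/|\log\varepsilon|^{2\nu+1} & \Delta=1/2,\\
(\varepsilon/|\log\varepsilon|^{\nu})^{1/\Delta} & \Delta<1/2 .
\end{cases}
\end{equation}

{\bf Corollary:} {\em Under the hypotheses of Theorem 2 there are $\varepsilon_0>0$ and $N_0$ such that, for all $0<\varepsilon\leq\varepsilon_0$ and $N\geq N_0$,
\begin{equation}
c\,e^{-CN\cR_A(\varepsilon)}\leq\Prob\big(|A^{(s)}|\geq\varepsilon\big)\leq C\,e^{-cN\cR_A(\varepsilon)} .
\end{equation}
Nondegeneracy is required only for the lower bound.}

\medskip
{\em Proof:} Write $m_p=\langle(A^{(s)})^{2p}\rangle^{1/2p}$ and $\cR=\cR_A(\varepsilon)$. The function $h_A$ is eventually decreasing. For fixed $\kappa>0$ and $\varepsilon\to0$, the ratio $h_A(\kappa/\cR)/\varepsilon$ tends to a positive constant times $\kappa^{-\min(\Delta,1/2)}$.

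Take $\kappa$ large and $p=\lfloor N\cR/\kappa\rfloor$. If $p\geq1$, Theorem 2 gives $m_p\leq\varepsilon/e$, and Markov's inequality bounds the probability by $e^{-2p}$. This bound is trivial for $p=0$. The upper estimate follows.

Next take $\kappa$ small and $p=\lceil N\cR/\kappa\rceil$. Then $\min(N,\kappa/2\cR)\leq N/p\leq\kappa/\cR$. So Theorem 2 applies to both $p$ and $2p$, and gives $m_p\geq2\varepsilon$ and $m_{2p}\leq Cm_p$. The Paley--Zygmund inequality states that $\Prob(Y\geq\langle Y\rangle/4)\geq\frac9{16}\langle Y\rangle^2/\langle Y^2\rangle$ for $Y\geq0$. With $Y=(A^{(s)})^{2p}$ it gives
\begin{equation}
\Prob\big(|A^{(s)}|\geq m_p/2\big)\geq\tfrac9{16}(m_p/m_{2p})^{4p}\geq e^{-Cp},
\end{equation}
which is the lower estimate. $\blacksquare$

\section{Thermodynamic limit}\label{sec:th}

For a nonzero centered Hermitian $A$ and a dyadic arc $I$, define the fluctuation operator
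\begin{equation}
F_n(A,I):=\frac{S_n(A,I)}{N\,h_A(N)} .
\end{equation}
Each triple overlaps at most five triples, so
\begin{equation}\label{comm}
\|[S_n(A,I),S_n(B,J)]\|\leq10N\|A\|\|B\| .
\end{equation}
Two fluctuation operators therefore commute asymptotically unless both are fast. This counting is familiar from the theory of abnormal fluctuations~\cite{VZ}. It remains to show that limits exist and to identify them.

\subsection{Fast and marginal observables}

For $A,B$ of scaling dimension at least $1/2$, let
\begin{equation}\label{Sigma}
\Sigma(A,B):=\lim_{n\to\infty}\frac1{2N\,h_A(N)h_B(N)}\sum_{m=0}^{n-1}2^m\,\Gamma(\Phi_H^mA,\Phi_H^mB).
\end{equation}
Inserting Eq.~(\ref{jordan}) shows that the limit exists and equals
\begin{equation}
\Sigma(A,B)=\begin{cases}
\frac12\sum_{m\geq0}2^m\,\Gamma(\Phi_H^mA,\Phi_H^mB) & \text{if both are fast},\\[3pt]
\dfrac{\sum_\theta\Gamma(A_\theta,B_{-\theta})}{2(\nu_A+\nu_B+1)} & \text{if both are marginal},\\[6pt]
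0 & \text{otherwise}.
\end{cases}
\end{equation}
Here $B_{-\theta}=0$ if that phase is absent. In the marginal case the terms whose phases do not cancel are of lower order, by summation by parts.

\medskip
{\bf Theorem 3:} {\em Let $\Phi$ be mixing, and let $F_a=F_n(A_a,I_a)$, $a=1,\dots,k$, with each $A_a$ fast or marginal. Put $C_{ab}=|I_a\cap I_b|\,\Sigma(A_a,A_b)$. Then for all $u,u'\in\cG$
\begin{equation}\label{wick}
\lim_{n\to\infty}\langle u'|F_1\cdots F_k|u\rangle=\langle u'|u\rangle\sum_{\text{pairings}}\ \prod_{\text{pairs }a<b}C_{ab},
\end{equation}
where the sum is zero for odd $k$. Moreover, for all $u,u'\in\cH_\infty$,}
\begin{equation}\label{weyl}
\lim_{n\to\infty}\langle u'|e^{iF_1}\cdots e^{iF_k}|u\rangle=\langle u'|u\rangle\exp\Big(-\frac12\sum_aC_{aa}-\sum_{a<b}C_{ab}\Big).
\end{equation}

{\em Proof:} Fix $r\geq\max_ar_{I_a}$, and expand one of the operators, $F=F_n(A,I)$, by Eq.~(\ref{expansion}). Its top term has norm at most $\|\Phi_H^{n-r}A\|/h_A(N)$, which tends to zero. The rest is a sum $\sum_vY_v$ as in Lemma 1, with
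\begin{equation}
\alpha_\ell^2:=2^\ell y_\ell^2=\frac{8\cdot2^m\|\Phi_H^mA\|^2}{N\,h_A(N)^2},\qquad m=n-1-\ell .
\end{equation}
Because $\Delta\geq1/2$, as $n\to\infty$ we have
\begin{equation}\label{weights}
\sum_\ell\alpha_\ell^2\leq C,\qquad\alpha_\ell\to0\ \text{ for each fixed }\ell,\qquad\sum_\ell y_\ell=\sum_\ell2^{-\ell/2}\alpha_\ell\to0 .
\end{equation}
Hence $\|F\|_{[p]}\leq C\sqrt p$ uniformly in $n$. By Eq.~(\ref{product}) we may drop the top terms when proving Eq.~(\ref{wick}).

{\em (i) Annihilation and creation parts.} Split $F=F^-+F^+$, with $F^-=\sum_vY_vQ_v$ and $F^+=\sum_vQ_vY_vP_v$. Lemma 1 bounds $F^-$ and $(F^+)^\dagger$ on each $\cG_p$, uniformly in $n$. On a basis vector they receive contributions only from the finitely many nodes that have an excited ancilla, and each contribution tends to zero. By density,
\begin{equation}\label{kill}
F^-u\to0,\qquad(F^+)^\dagger u\to0\qquad\text{for all }u\in\cG .
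\end{equation}

{\em (ii) The commutator becomes a number.} We claim that for each $p$
\begin{equation}\label{claim}
\big\|[F_a^-,F_b]-C_{ab}\big\|_{[p]}\to0 .
\end{equation}
Use unprimed symbols for $F_a$ and primed ones for $F_b$. Consider first the pairs of nodes in the same layer. By Eq.~(\ref{ccr}) they give a multiple of the identity, up to an error of at most $\sum_\ell\epsilon_\ell\alpha_\ell\alpha'_\ell$. The multiple tends to $C_{ab}$ by Eq.~(\ref{Sigma}), and the error tends to zero by Eq.~(\ref{weights}).

Group the remaining pairs according to their finer node $v=(\ell,j)$. A node operator at $v$ commutes with one at a coarser node unless the latter is within distance 2 of an ancestor of $v$. This leaves at most five nodes in each coarser layer. The terms assigned to $v$ are therefore
\begin{equation}
Y''_v=[Y_vQ_v,\,U'_v]+[U_v,\,Y'_v],\qquad\|U_v\|\leq5\sum_{\ell'}y_{\ell'},\quad\|U'_v\|\leq5\sum_{\ell'}y'_{\ell'},
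\end{equation}
where $U_v$ and $U'_v$ act trivially on layer $\ell$ and on all finer layers. In particular they commute with $P_v$, so $P_vY''_vP_v=0$. Lemma 1 applies again and gives
\begin{equation}
\Big\|\sum_vY''_v\Big\|_{[p]}\leq C\sqrt p\,\sum_\ell(y_\ell+y'_\ell)\to0 .
\end{equation}
This proves Eq.~(\ref{claim}).

{\em (iii) Wick's rule.} In $\langle u'|F_1\cdots F_k|u\rangle$, let $F_1^+$ act to the left and commute $F_1^-$ to the right. Equations~(\ref{product}), (\ref{kill}) and (\ref{claim}) give
\begin{equation}
\langle u'|F_1\cdots F_k|u\rangle=\sum_{b=2}^kC_{1b}\,\langle u'|F_2\cdots F_{b-1}F_{b+1}\cdots F_k|u\rangle+o(1).
\end{equation}
Equation~(\ref{wick}) follows by induction.

For unit vectors $u,u'\in\cG_p$, expand the exponentials in Eq.~(\ref{weyl}). The terms of total degree $t$ sum to at most $(Ck)^t(p+t)^{t/2}/t!$, uniformly in $n$. We may thus take the limit term by term, and the pairings sum to the stated Gaussian. The exponentials are unitary, so the result extends to all vectors. $\blacksquare$

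\medskip
{\em Remark:--} With $u=u'=\Omega$ and $k=1$, the outcome of $F_n(A,I)$ converges to a normal law of variance $|I|\Sigma(A,A)$. This variance is positive exactly when $A$ is nondegenerate. For $\Delta\geq1/2$, nondegeneracy is thus also necessary for Eq.~(\ref{lower}). Jointly, the fast observables form a bosonic white noise, whose commutator is $\Sigma(A,B)-\Sigma(B,A)=\omega\big(\sum_{|t|\leq2}[A_j,B_{j+t}]\big)$ by Lemma 2. The marginal ones form an independent classical white noise.

\subsection{Slow observables}

For an eigenoperator $\Theta$ of $\Phi_H$ with eigenvalue $\zeta$, $2^{-1/2}<|\zeta|<1$, put $Z_n(\Theta,I):=(2\zeta)^{-n}S_n(\Theta,I)$.

\medskip
{\bf Theorem 4:} {\em Let $\Phi$ be mixing.

(a) The limits $Z(\Theta,I)=\lim_nZ_n(\Theta,I)$ exist in norm on each $\cG_p$. Their real and imaginary parts are essentially self-adjoint on $\cG$, and all their spectral projections commute. They therefore have a joint classical distribution.

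(b) For a slow Hermitian $A$, in norm on each $\cG_p$,
\begin{equation}\label{slow}
F_n(A,I)-\sum_\theta e^{in\theta}Z(A_\theta,I)\to0 .
\end{equation}
Along any sequence of sizes for which the phases $e^{in\theta}$ converge, $F_n(A,I)$ converges to a variable $W$, in law and in all moments. The convergence is joint for any finite family, and the limits are independent of the Gaussian limits of Theorem 3.

(c) For $t\geq0$ one has $\Prob(|W|\geq t)\leq C\exp(-ct^{1/\Delta})$. Hence $W$ is either constant or non-Gaussian. If $A$ is nondegenerate and $I$ is the whole ring, then also $\Prob(|W|\geq t)\geq c\exp(-Ct^{1/\Delta})$.}

\medskip
{\em Proof:} (a) Let $|\zeta|=2^{-\Delta}$. Equation~(\ref{expansion}) becomes $Z_n=Z_r+\sum_{\ell=r}^{n-1}(2\zeta)^{-\ell-1}X_\ell(\Theta,I)$. Lemma 1 and the triangle inequality give, respectively,
\begin{equation}
\|Z_n-Z_r\|_{[p]}\leq C\sqrt p\;2^{-r(1/2-\Delta)},\qquad\|Z_r\|\leq2^{r\Delta}\|\Theta\| .
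\end{equation}
So $Z_n$ is a Cauchy sequence of maps from $\cG_p$ to $\cG_{p+1}$. Choosing $2^r\asymp p$ gives
\begin{equation}\label{Zp}
\|Z(\Theta,I)\|_{[p]}\leq Cp^\Delta .
\end{equation}
On $\cG$ the adjoint of $Z(\Theta,I)$ is $Z(\Theta^\dagger,I)$. Any two of the eigenvalues satisfy $|4\zeta\zeta'|>2$, so by Eq.~(\ref{comm}) all the limits commute on the invariant domain $\cG$.

By Eqs.~(\ref{product}) and (\ref{Zp}), a product of $t$ real or imaginary parts from a finite family maps a unit vector of $\cG_p$ to a vector of norm at most $C^t(p+t)^{t/2}$. Every vector of $\cG$ is therefore entire analytic for these operators. By Nelson's theorem~\cite{Nelson}, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. The product of two of the resulting unitary groups is given on $\cG$ by an absolutely convergent double series, which does not depend on the order of the factors. So the groups commute, and so do the spectral projections.

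(b) Expand $F_n(A,I)-\sum_\theta e^{in\theta}Z_n(A_\theta,I)$ with $r=r_I$. Writing $\zeta_\theta=2^{-\Delta}e^{i\theta}$, the argument of $X_\ell$ is
\begin{equation}
\frac{\Lambda^{n-1-\ell}A}{n^\nu2^{n(1-\Delta)}}-\sum_\theta e^{in\theta}(2\zeta_\theta)^{-\ell-1}A_\theta .
\end{equation}
By Eq.~(\ref{jordan}) it tends to zero for each fixed $\ell$, and so does the top term. Its norm is at most $C2^{-\ell(1-\Delta)}$ for all $n>\ell$. Since $\sum_\ell2^{-\ell(1-2\Delta)}<\infty$, Lemma 1 and dominated convergence prove Eq.~(\ref{slow}). They also give $\|F_n\|_{[p]}\leq C\sqrt p$ uniformly in $n$.

When the phases converge, all joint moments therefore converge. The exponential series shows that $e^{iF_n}\to e^{iW}$ strongly.

Now take a product of exponentials of fluctuation operators of all three classes. By Eq.~(\ref{comm}) and $\|[e^{iF},e^{iF'}]\|\leq\|[F,F']\|$, the slow factors can be moved to the right with a vanishing error. Applied to $\Omega$ they give a convergent sequence of vectors. By Eq.~(\ref{weyl}), the expectation tends to the Gaussian factor times the joint characteristic function of the variables $W$. This is the asserted independence.

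(c) Equation~(\ref{Zp}) gives $\langle W^{2p}\rangle^{1/2p}\leq Cp^\Delta$. Markov's inequality, with $p$ a small multiple of $t^{1/\Delta}$, gives the upper bound. Since $1/\Delta>2$, no normal law of positive variance satisfies it.

In the nondegenerate case, let $N\to\infty$ in Eq.~(\ref{lower}) and use $h_A(N/p)/h_A(N)\to p^\Delta$. This gives $\langle W^{2p}\rangle^{1/2p}\geq cp^\Delta$. The lower bound follows from the Paley--Zygmund inequality, as in the Corollary. $\blacksquare$

\medskip
{\em Remark:--} Reference~\cite{GMRF} notes that mean values forget the hat as $N\to\infty$. By Theorem 3 the same is true of fast and marginal fluctuations. Slow fluctuations can retain it, since $\langle Z(\Theta)\rangle=\zeta^{-2}\Tr[\rho_C\Theta]$. By part (a), all the information they carry is obtained from one joint measurement.

\medskip
{\em Remark:--} Reference~\cite{GMRF} first sends $N\to\infty$ and then lets the depth of the shadows grow. A finite group of neighboring shadows depends on the layers above it only through the density matrix of the sites at its top. Theorems 3 and 4(a,b) apply to every state of a fixed level, because $\cH_r\otimes|\mathbf0\rangle\subset\cG$. They therefore cover that order of limits too.

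\section{An example and other networks}\label{sec:ex}

\subsection{All three regimes occur}

Take qubits with basis $|s\rangle$, $s=\pm1$. Let $\chi=\openone$ and, for $0<q<1$,
\begin{equation}
\lambda|s\rangle=|s\rangle\otimes\big(\sqrt q\,|s\rangle+\sqrt{1-q}\,|{-s}\rangle\big).
\end{equation}
The operators on the central site of a triple form an invariant subspace of $\Phi_H$. On it the eigenvalues are $1$, $q$, and $\sqrt{q(1-q)}$ twice. All but two of the $2^m$ triples in a shadow of depth $m$ descend from the central site alone. Hence $\Phi_H^m(B)$ is within $2^{1-m}\|B\|$ of this subspace, and the remaining eigenvalues have modulus at most $1/2$. So $\Phi$ is mixing.

Let $A=\sigma^z$ on the central site. Then $\Phi_H(A)=qA$ and $\Gamma(A,A)=4q(1-q)$. Thus $A$ is nondegenerate, and $\Delta=-\log q$ takes every positive value. The total magnetization behaves as follows.
\begin{itemize}
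\item For $2q^2<1$ it is asymptotically normal, with variance $2q(1-q)N/(1-2q^2)$.
\item For $2q^2=1$ it is asymptotically normal, with variance $2q(1-q)N\log N$.
\item For $2q^2>1$ it has a non-Gaussian limit on the scale $N^{1-\Delta}$.
\end{itemize}

In the basis $|s\rangle$, the leftmost descendant of a site copies its value. For a hat invariant under the global spin flip, the connected correlation of $\sigma^z$ between the sites $1$ and $1+2^m$ is therefore $2q-1$ for all $m\leq n-3$. So the central limit theorem can hold although correlations do not decay uniformly with distance.

For $q>1/2$ the eigenvalue $q$ is simple. The form $\Gamma$ is continuous in the tensors wherever $\Phi$ is mixing (see the Appendix). Nondegenerate fast and slow eigenoperators thus persist on open sets of tensors $(\chi,\lambda)$, which include nontrivial disentanglers.

\subsection{Longer range and higher dimension}

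Triples can be replaced by centered windows of any fixed odd width $w\geq3$, starting from a level that is large enough. Let $\Phi_{H,w}$ be the corresponding map. In a shadow of depth $m$, all but at most $w$ windows ascend into the central triple. Hence $\Phi_{H,w}^m(B)$ is within $w2^{-m}\|B\|$ of a triple operator. The wider channel is then mixing whenever $\Phi$ is, and its additional eigenvalues have modulus at most $1/2$. The results thus cover all finite-range observables, and no new marginal or slow eigenoperators appear.

More generally, let level $\ell$ be a $\mathsf D$-dimensional torus of side $b^\ell$, and let every layer apply the same local unitary rule to sites and ancillas. Suppose there is a fixed box containing the origin such that an operator on the box at $k$ pulls back to the sites and ancillas of the box at $\lceil k/b\rceil$. Apart from this, the proofs use three geometric facts:
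\begin{itemize}
\item passing to parents does not increase distances;
\item a ball of fixed radius contains a bounded number of nodes;
\item the fraction of a large block that lies near its boundary tends to zero.
\end{itemize}
They therefore apply with the branching number $2$ replaced by $b^{\mathsf D}$, also as the base of logarithms, and with counting constants that depend on the box. If $\Delta$ is defined by $\|\Phi_H^mA\|\asymp m^\nu b^{-m\Delta}$, one replaces $\Delta$ by $\Delta/\mathsf D$ in the statements. The threshold becomes $\Delta=\mathsf D/2$ and the tail exponent becomes $\mathsf D/\Delta$.

For $\mathsf D=2$ and $\Delta=1/8$ this exponent is $16$, the value proved by Camia, Garban and Newman for the magnetization of the classical critical Ising model~\cite{CGN}. Exponents of the same kind occur for branching processes with bounded offspring~\cite{BB}.

\section{Conclusions}\label{sec:conc}

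The channel that gives the one- and two-point functions of a homogeneous MERA also controls the whole distribution of its symmetric observables. Theorems 1 and 2 bound the moments and tails at finite size, sharply for nondegenerate observables. Theorems 3 and 4 split the limiting fluctuations into three independent parts: a bosonic white noise for $\Delta>1/2$, a classical white noise for $\Delta=1/2$, and a classical field with lighter than Gaussian tails for $\Delta<1/2$. The only assumption on the network is the mixing condition that Ref.~\cite{GMRF} uses for mean values.

We have not determined the optimal rate in the central limit theorem, nor whether the two tail bounds can be replaced by a single large deviation rate function.

\appendix

\section{The law of large numbers}

{\em Proof of Lemma 2:} Suppose first that $O=B$ acts on a triple and on no ancilla. Apply Theorem 1 to $B-\Tr[\rho_fB]\openone$, let $n\to\infty$, and then let $\mu\to\infty$. This proves the claim with $\omega(B)=\Tr[\rho_fB]$.

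Now let $O_{\ell,j}$ act on $w$ consecutive positions, among them $j$. Fix $m$ and put $r=\ell-m$. The descendants of $(r,i)$ form a block of $2^m$ positions of level $\ell$. Discard the copies $O_{\ell,j}$ that are not contained in a single block. This changes the average by at most $w2^{-m}\|O\|$ in norm.

Let $O'_i$ be $2^{-m}$ times the sum of the copies inside block $i$. It has norm at most $\|O\|$, and acts on the triple $i$ and the regions $i-1,i,i+1$ of level $r$. Its partial expectation in the unexcited state of these regions is a triple operator $B^{(m)}$. By homogeneity $B^{(m)}$ does not depend on $i$ or $\ell$.

Let $\tilde E_i$ project on the configurations with an excitation in one of the three regions. Then $(\openone-\tilde E_i)(O'_i-B^{(m)}_{r,i})(\openone-\tilde E_i)=0$. For unit vectors $u,u'\in\cG_p$ it follows that
\begin{equation}
|\langle u'|O'_i-B^{(m)}_{r,i}|u\rangle|\leq2\|O\|\big(\|\tilde E_iu\|+\|\tilde E_iu'\|\big).
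\end{equation}
A cone meets at most three regions of level $r$, so $\sum_i\tilde E_i\leq9p$ on $\cG_p$. By Cauchy--Schwarz,
\begin{equation}
\Big\|2^{-r}\sum_{i\in I_r}\big(O'_i-B^{(m)}_{r,i}\big)\Big\|_{[p]}\leq12\|O\|\sqrt{p\,2^{-r}} .
\end{equation}
Combining this with the case of triples gives
\begin{equation}
\limsup_{\ell\to\infty}\Big\|2^{-\ell}\sum_{j\in I_\ell}O_{\ell,j}-|I|\,\Tr[\rho_fB^{(m)}]\Big\|_{[p]}\leq w2^{-m}\|O\| .
\end{equation}
Taking $I$ to be the whole ring shows that $\Tr[\rho_fB^{(m)}]$ is a Cauchy sequence. Its limit $\omega(O)$ has the required properties. $\blacksquare$

\medskip
The proof also gives $|\omega(O)-\Tr[\rho_fB^{(m)}]|\leq w2^{-m}\|O\|$. So $\omega$ and $\Gamma$ can be computed from $\chi$, $\lambda$ and $\rho_f$ with a uniformly geometric error. They are continuous on the set of mixing tensors, where $\rho_f$ is the eigenvector of a simple eigenvalue.

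\end{document}
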